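\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OK}{{\mathcal O}_K}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gq}{{\mathfrak q}}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[A variant of Lehmer's conjecture]{A variant of Lehmer's conjecture:\\
a short proof in the CM-case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a(n)$ be the Fourier coefficients, assumed to lie in $\Z$, of a
normalized eigenform of weight $2$ with complex multiplication. Gun and
Murty determined the asymptotic number of $n\le x$ that are coprime to
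$a(n)$. We give a short proof of their theorem which needs no Galois
representations, no effective Chebotarev theorem and no sieve in number
fields. The proof also gives an error term, and it shows that the leading
constant is the same for all such forms.
\end{abstract}

\maketitle

\section{Introduction}

Lehmer \cite{Leh} asked whether any of Ramanujan's numbers $\tau(n)$ can
be zero. V.~K.~Murty \cite{Mur} proposed a more tractable relative of this
question. Given a normalized Hecke eigenform
$$
f(z)=\sum_{n=1}^{\infty}a(n)e^{2\pi inz},\qquad a(n)\in\Z,
$$
how often is $a(n)$ invertible modulo $n$? Write $L_2(x)=\log\log x$ and
$L_3(x)=\log L_2(x)$. His answer, which we quote only as background, is
that this is rare.

\begin{thm}[\cite{Mur}]
For such a form, $\#\{n\le x\mid (n,a(n))=1\}\ll x/L_3(x)$.
\end{thm}

Gun and Murty \cite{GM} obtained an asymptotic formula when $f$ has
weight $2$ and complex multiplication (CM). This hypothesis means that
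\begin{equation}\label{cm}
a(n)=\sum_{\Nm\ga=n,\ (\ga,\gm)=1}\Psi(\ga),
\end{equation}
where $\ga$ runs over the integral ideals of an imaginary quadratic field
$K\subset\C$, and $\Psi$ is a Hecke character modulo an ideal $\gm$. That
is, $\Psi$ is a homomorphism from the fractional ideals prime to $\gm$ into
$\C^\times$, and $\Psi((\alpha))=\alpha$ whenever
$\alpha\equiv1\ ({\rm mod}^{\times}\gm)$. Our aim is a short proof of their
result \cite[Theorem 1.2]{GM}, in the following sharper form. Here $\gamma$
is Euler's constant.

\begin{thm}\label{main}
Suppose that the normalized eigenform $f$ has weight $2$, has CM, and has
all its coefficients $a(n)$ in $\Z$. Then, with $U_f=e^{-\gamma/2}$,
$$
\#\{n\le x\mid (n,a(n))=1\}
=\frac{U_f\,x}{\sqrt{\pi}\,(L_3(x)\log x)^{1/2}}
+O_f\left(\frac{x}{L_3(x)(\log x)^{1/2}}\right).
$$
\end{thm}

In \cite{GM} the relative error is $o(1)$, and $U_f$ is described through
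Euler products depending on $f$. The proof there uses Deuring's criterion,
Schaal's sieve bound in number fields, the Galois representations attached
to $f$, an effective Chebotarev theorem, Stark's work on Siegel zeros, and
a second moment computation over the $n$ with $a(n)\ne0$. None of these is
needed here.

We first note that every integer to be counted is a product of split
primes, so there is no need to study the vanishing of $a(n)$
(Section~\ref{van}). We then prove a single estimate for the primes $q$
with $p\mid a(q)$, using only real values of the variable in the relevant
$L$-series (Section~\ref{div}). It holds with no restriction on the size
of $p$, and its error term decays with $p$, so it replaces both the
Chebotarev theorem and Schaal's bound. Finally, one inequality of Chebyshev
type shows that the integers counted are, with few exceptions either way,
the products of split primes exceeding $L_2(x)$ (Sections~\ref{sieve}
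and~\ref{proof}). The analytic results that we quote are the estimates of
Chebyshev and Mertens, Dirichlet's lower bound for $L(1,\psi)$, and
Landau's count of the integers composed of primes from fixed arithmetic
progressions.

The comparison with integers free of small prime factors is the plan of
Erd\H{o}s \cite{Erd} for the condition $(n,\varphi(n))=1$, and it is also
the plan of \cite{GM}. Our handling of the small primes follows that in
Pollack's refinement \cite{Pol} of Erd\H{o}s's theorem.
Proposition~\ref{key} plays the part taken there by an estimate of Norton
\cite{Nor} and Pomerance \cite{Pom} for the primes $q\equiv1\pmod p$.
Applying the $3$--$4$--$1$ inequality to the right of $1$, in place of a
zero-free region, is a classical device; compare \cite[Chapter~2]{IK}.
For forms of higher weight, see Laptyeva's thesis \cite{Lap}.

The letters $p$ and $q$ are reserved for primes. Implied constants depend
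at most on $f$.

\section{Vanishing of $a(q)$ modulo $q$}\label{van}

Let $\OK$, $-D$ and $\chi_K$ be the ring of integers, the discriminant and
the quadratic character of $K$, and put $N=D\Nm\gm$. Let $S$ be the set of
primes that split in $K$ and do not divide $N$. Let $\B$ be the set of
positive integers all of whose prime factors lie in $S$. By \eqref{cm},
the function $a(n)$ is multiplicative.

\begin{lem}\label{alg}
\mbox{}
\begin{enumerate}
\item If $(n,a(n))=1$, then $n\in\B$.
\item If $q\in S$, the values of $\Psi$ at the two primes above $q$ are
conjugate elements $\pi_q,\bar\pi_q$ of $\OK$, and
$$
a(q)=\pi_q+\bar\pi_q,\qquad q=\pi_q\bar\pi_q,\qquad q\nmid a(q).
$$
\item If $\ga$ is an integral ideal prime to $N$, then $\Psi(\ga)$ is a
generator of $\ga$. The set $\A$ of all these generators is a union of
residue classes of $\OK$ modulo $N$.
\end{enumerate}
\end{lem}

\begin{proof}
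Let $h$ be the order of the ray class group modulo $\gm$. For every prime
ideal $\gq\nmid\gm$, the definition of $\Psi$ shows that
\begin{equation}\label{power}
\Psi(\gq)^h\ \text{ is a generator of }\ \gq^h.
\end{equation}

(1) If $q\notin S$, at most one prime $\gq$ above $q$ is prime to $\gm$. So
for $k\ge1$ the integer $a(q^k)$ is zero or a positive power of
$\Psi(\gq)$. By \eqref{power} it is divisible by $q$. Hence $q\mid n$
implies $q\mid a(n)$.

(2) Write $(q)=\gq\bar\gq$ and $\pi_q=\Psi(\gq)$. By \eqref{cm}, the
numbers $\pi_q$ and $\Psi(\bar\gq)$ are the roots of
$$
T^2-a(q)T+a(q)^2-a(q^2)\in\Z[T].
$$
Since $\gq\ne\bar\gq$, \eqref{power} gives $\pi_q^h\in K\setminus\Q$. Thus
$\Q(\pi_q)=K$, $\pi_q\in\OK$ and $\Psi(\bar\gq)=\bar\pi_q$. Now
\eqref{power} gives $(\pi_q)=\gq$. Therefore $\pi_q\bar\pi_q=q$ and
$a(q)\equiv\bar\pi_q\not\equiv0\pmod\gq$.

(3) For the first claim we may take $\ga$ prime, and split primes have
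just been treated. For inert $q$, the number $\Psi((q))=a(q^2)$ lies in
$\Z$, so it generates $(q)$ by \eqref{power}. Thus $\A$ consists of the
$\alpha\in\OK$ prime to $N$ with $\Psi((\alpha))/\alpha=1$. This quotient
depends only on $\alpha$ modulo $\gm$, and $\gm$ divides $N$.
\end{proof}

\section{Divisibility of $a(q)$ by a split prime}\label{div}

In this section $p\in S$, and all estimates are uniform in $p$. Put
$$
Q_p=\{q\in S\mid a(q)\equiv0\!\!\pmod p\}.
$$
By Lemma~\ref{alg}, $p\notin Q_p$. Fix a prime $\gp$ above $p$. As
$\OK/\gp=\Z/p\Z$, a Dirichlet character $\chi$ modulo $p$ may be viewed as
a function on $\OK$. For $s>1$, set
$$
\chi^*(\alpha)=\chi(\alpha)\overline{\chi(\bar\alpha)},\qquad
Z(s,\chi)=\sum_{\alpha\in\A}\frac{\chi^*(\alpha)}{|\alpha|^{2s}}
=\prod_{\gq\nmid N}\left(1-\frac{\chi^*(\Psi(\gq))}{(\Nm\gq)^{s}}\right)^{-1}.
$$
The Euler product comes from Lemma~\ref{alg}(3). Let $\chi_0$ be the
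principal character modulo $p$.

\begin{lem}\label{logder}
For $1<s\le2$,
$$
\frac{Z'}{Z}(s,\chi)=
\begin{cases}
-(s-1)^{-1}+O(1)&\text{if $\chi=\chi_0$,}\\
O\big((s-1)^{-3/4}(\log p)^{5/2}\big)&\text{if $\chi^2\ne\chi_0$,}\\
O\big(p(\log p)^4\big)&\text{if $\chi$ has order $2$.}
\end{cases}
$$
\end{lem}

\begin{proof}
The function $Z(s,\chi_0)$ is $\zeta_K(s)$ with the Euler factors at the
primes dividing $pN$ removed. This gives the first case, and also
$Z(s,\chi_0)\ll(s-1)^{-1}$.

Let $\chi\ne\chi_0$. Since
$\OK/pN\simeq\OK/N\times\OK/\gp\times\OK/\bar\gp$, the sum of $\chi^*$
over the points of $\A$ in any period parallelogram of the lattice $pN\OK$
is zero. Tile the plane by such parallelograms. In the sum
$$
A(t)=\sum_{\alpha\in\A,\ |\alpha|^2\le t}\chi^*(\alpha),
$$
only points within $O(p)$ of the circle $|\alpha|=\sqrt t$ are left
uncancelled. Hence $A(t)\ll\min(t,p\sqrt t)$. The formula
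$Z(s,\chi)=s\int_1^\infty A(t)t^{-s-1}dt$ now extends $Z$ to $s>1/2$.
Splitting the integral at $t=p^2$, we get
\begin{equation}\label{upper}
|Z(s,\chi)|+|Z'(s,\chi)|\ll(\log p)^2\qquad(1\le s\le2).
\end{equation}

Suppose that $\chi^2\ne\chi_0$. The Euler product and the inequality
$3+4\cos\theta+\cos2\theta\ge0$ give
$$
Z(s,\chi_0)^3\,|Z(s,\chi)|^4\,|Z(s,\chi^2)|\ge1.
$$
So $|Z(s,\chi)|\gg(s-1)^{3/4}(\log p)^{-1/2}$, and the second case follows
from \eqref{upper}.

If $\chi$ has order $2$, then $\chi^*(\alpha)=\chi(\alpha\bar\alpha)$, and
$Z(s,\chi)$ is the product $L(s,\chi)L(s,\chi\chi_K)$ of Dirichlet
$L$-functions with the Euler factors at the primes dividing $N$ removed.
Dirichlet's class number formula gives $L(1,\psi)\gg k^{-1/2}$ for every
real primitive character $\psi$ of conductor $k>1$ (see
\cite[Chapters 6 and 14]{Dav}). Hence $Z(1,\chi)\gg1/p$. Also, the Euler
product gives $|Z(s,\chi)|\ge Z(s,\chi_0)^{-1}\gg s-1$. By \eqref{upper}
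and the mean value theorem,
$$
\frac1p\ll|Z(s,\chi)|+(s-1)(\log p)^2\ll|Z(s,\chi)|(\log p)^2.
$$
Together with \eqref{upper}, this proves the third case.
\end{proof}

The point of the second case is that $(s-1)^{-3/4}$ is integrable at
$s=1$. This allows us to carry a trivial lattice point bound, useful only
away from $1$, all the way to $1$.

\begin{prop}\label{key}
For $p\in S$ and $1<s\le2$,
$$
F_p(s):=\sum_{q\in Q_p}\frac1{q^s}
=\frac1{2(p-1)}\log\frac1{s-1}+O(p^{-1/6}).
$$
Consequently, for $x\ge3$,
\begin{equation}\label{recip}
\frac{L_2(x)}{2p}-O(1)\ \le\sum_{q\le x,\ q\in Q_p}\frac1q
\ \ll\ \frac{L_2(x)}{p}+\frac1{p^{1/6}}.
\end{equation}
\end{prop}

\begin{proof}
Let $E(s)$ be $F_p(s)$ minus the stated main term. If $q\in Q_p$, then
$2\pi_q=\pm pu\pm v\sqrt{-D}$ with integers $u,v\ge1$, because $a(q)$ is a
nonzero multiple of $p$ and $\pi_q\notin\Q$. Thus $4q=p^2u^2+Dv^2$.
Forgetting that $q$ is prime, and comparing the sum over $v$ with an
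integral, we find
$$
F_p(s)\ll\sum_{u,v\ge1}(p^2u^2+v^2)^{-s}
\ll\sum_{u\ge1}(pu)^{1-2s}\ll\frac1{p(s-1)}.
$$
The main term obeys the same bound. So with $s_0=1+p^{-4/5}$ we have
$E(s)\ll p^{-1/5}$ for $s_0\le s\le2$.

Next, the Euler product gives
$$
\frac{Z'}{Z}(s,\chi)
=-\sum_{q\in S}\big(\chi^*(\pi_q)+\chi^*(\bar\pi_q)\big)\frac{\log q}{q^s}+O(1).
$$
By orthogonality, $\sum_\chi\chi(-1)\chi^*(\pi_q)$ equals $p-1$ if
$-\pi_q\equiv\bar\pi_q\not\equiv0\pmod\gp$, that is, if $q\in Q_p$. It is
zero otherwise. The same holds with $\bar\pi_q$ in place of $\pi_q$. Hence
$$
F_p'(s)=\frac1{2(p-1)}\sum_\chi\chi(-1)\frac{Z'}{Z}(s,\chi)+O(1).
$$
At most one of the $p-1$ characters has order $2$. So Lemma~\ref{logder}
gives $E'(s)\ll(s-1)^{-3/4}(\log p)^4$. For $1<s<s_0$ it follows that
$$
E(s)=E(s_0)-\int_s^{s_0}E'(\sigma)\,d\sigma
\ll p^{-1/5}(\log p)^4\ll p^{-1/6}.
$$

To deduce \eqref{recip}, take $s=1+1/\log x$. Then
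$q^{-s}\le q^{-1}\le eq^{-s}$ for $q\le x$, while $\sum_{q>x}q^{-s}\ll1$ by
Chebyshev's bound $\pi(t)\ll t/\log t$.
\end{proof}

\section{Two sieve lemmas}\label{sieve}

We begin with two classical facts about the fixed set $S$, which is defined
by congruences modulo $N$. Comparing Euler factors gives
\begin{equation}\label{euler}
\prod_{q\in S}(1-q^{-s})^{-2}=\zeta(s)L(s,\chi_K)H(s),
\end{equation}
where $H(s)=\prod_{q\notin S}(1-q^{-s})(1-\chi_K(q)q^{-s})$. All but
finitely many factors of $H(s)$ are equal to $1-q^{-2s}$. Put
$\kappa=(L(1,\chi_K)H(1))^{1/2}>0$, so that
$\sum_{n\in\B}n^{-s}\sim\kappa(s-1)^{-1/2}$ as $s\to1^+$.

The first fact is Landau's theorem \cite{Lan}, with its usual error term
(see \cite[Th\'eor\`eme 2.8]{Ser} or \cite[Chapter II.5]{Ten}):
\begin{equation}\label{landau}
B(t):=\#\{n\le t\mid n\in\B\}
=\frac{\kappa t}{\sqrt{\pi\log t}}\left(1+O\left(\frac1{\log t}\right)\right).
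\end{equation}
For the second, Mertens' formulas \cite[Theorems 2.7 and 4.11]{MV} state
that at $s=1$ the Euler products of $\zeta(s)$ and $L(s,\chi_K)$, taken
over $q\le t$, are $e^\gamma\log t+O(1)$ and $L(1,\chi_K)+O(1/\log t)$. As
\eqref{euler} holds factor by factor, we get
\begin{equation}\label{mertens}
\prod_{q\le t,\ q\in S}\left(1-\frac1q\right)
=\frac{e^{-\gamma/2}}{\kappa\sqrt{\log t}}
\left(1+O\left(\frac1{\log t}\right)\right).
\end{equation}
In particular, $\sum_{q\le t,\,q\in S}1/q=\frac12L_2(t)+O(1)$.

From now on $x$ is large, and
$$
y=L_2(x),\qquad X=\frac{x}{\sqrt{\log x}\,\log y}.
$$
Thus $X$ is the size of the error term in Theorem~\ref{main}. Let $\R$ be
the set of $n\in\B$ with no prime factor $\le y$, and let
$R(t)=\#\{n\le t\mid n\in\R\}$. We count $\R$ by inclusion--exclusion, as
is done for a similar set in \cite[Section 5]{GM}.

\begin{lem}\label{rough}
We have
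$$
R(x)=\frac{e^{-\gamma/2}x}{\sqrt{\pi\log x\log y}}+O(X).
$$
\end{lem}

\begin{proof}
Let $P$ be the product of the primes of $S$ up to $y$. If $d\mid P$, then
$\log d\ll y$, and $dm\in\B$ exactly when $m\in\B$. By \eqref{landau},
$$
R(x)=\sum_{d\mid P}\mu(d)B(x/d)
=\frac{\kappa x}{\sqrt{\pi\log x}}\sum_{d\mid P}\frac{\mu(d)}{d}
\left(1+O\left(\frac{y}{\log x}\right)\right).
$$
Since $\sum_{d\mid P}1/d\le y$, the error terms contribute
$O(xy^2(\log x)^{-3/2})$, which is $O(X)$. Now apply \eqref{mertens} with
$t=y$.
\end{proof}

The second lemma is a standard inequality; see \cite{HR} or
\cite[Theorem 2.14]{MV}. We include the usual proof.

\begin{lem}\label{cheb}
Let $g$ be a multiplicative function with values in $\{0,1\}$. For $t\ge2$
we have, with absolute implied constants,
$$
\frac{\log t}{t}\sum_{n\le t}g(n)\ll\sum_{n\le t}\frac{g(n)}{n}
\ll\exp\bigg(\sum_{q\le t}\frac{g(q)}{q}\bigg).
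$$
\end{lem}

\begin{proof}
For $n\le t$ we have $\log t\le t/n+\sum_{q^k\|n}\log q^k$. Multiply by
$g(n)$ and sum over $n$. As $g(n)\le g(n/q^k)$ when $q^k\|n$, we get
$$
\log t\sum_{n\le t}g(n)
\le\sum_{m\le t}g(m)\bigg(\frac tm+\sum_{q^k\le t/m}\log q^k\bigg)
\ll t\sum_{m\le t}\frac{g(m)}{m},
$$
by Chebyshev's bound. The last sum is at most
$\prod_{q\le t}(1+g(q)/q+2/q^2)$.
\end{proof}

Taking for $g$ the indicator function of $\R$ and using \eqref{mertens}, we
obtain, for $t\ge y$,
\begin{equation}\label{Rbounds}
R(t)\ll\frac{t}{\sqrt{\log t\log y}},\qquad
\sum_{n\le t,\ n\in\R}\frac1n\ll\sqrt{\frac{\log t}{\log y}}.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

By Lemma~\ref{rough}, it is enough to show that both
\begin{align*}
A_1&=\#\{n\le x\mid n\notin\R,\ (n,a(n))=1\},\\
A_2&=\#\{n\le x\mid n\in\R,\ (n,a(n))>1\}
\end{align*}
are $O(X)$.

Let $n$ be counted by $A_1$. By Lemma~\ref{alg}(1), $n=pm$ with $p\in S$,
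$p\le y$ and $m\in\B$. No $q\in Q_p$ satisfies $q\|m$. Indeed, $q\ne p$, so
we would have $q\|n$ and hence $p\mid a(n)$. The integers $m\in\B$ with
this property have a multiplicative indicator function $g$. By
\eqref{mertens} and the lower bound in \eqref{recip},
$$
\sum_{q\le x}\frac{g(q)}{q}\le\frac y2-\frac{y}{2p}+O(1).
$$
We apply Lemma~\ref{cheb} with $t=x/p$. Since $e^{y/2}=\sqrt{\log x}$ and
$e^{-y/(2p)}\le2p/y$, we get
$$
A_1\ll\frac{x}{\sqrt{\log x}}\sum_{p\le y}\frac{e^{-y/(2p)}}{p}
\ll\frac{x}{\sqrt{\log x}}\cdot\frac{\pi(y)}{y}\ll X.
$$

Now let $n$ be counted by $A_2$. If $n$ is squarefree, then
$a(n)=\prod_{q\mid n}a(q)$, so $n$ has prime factors $p$ and $q$, necessarily
distinct, with $q\in Q_p$. Otherwise $p^2\mid n$ for some $p$. In either
case
$$
n=pqm,\qquad p\in S,\quad p>y,\quad q\in Q_p\cup\{p\},\quad m\in\R.
$$
For $z\ge y$, let $W(z)$ be the sum of $1/(pq)$ over all pairs with
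$p\in S$, $p>z$, $q\in Q_p\cup\{p\}$ and $q\le x$. The upper bound in
\eqref{recip} gives
$$
W(z)\ll\sum_{p>z}\left(\frac{y}{p^2}+\frac1{p^{7/6}}\right)
\ll\frac{y}{z\log z}+\frac1{z^{1/6}}.
$$
In particular $W(y)\ll1/\log y$. Put $w=x^{1/\log y}$, so that
$\log w\log y=\log x$ and $y\le w\le x^{1/4}$.

The number of $n$ with $p>w$ is at most $xW(w)\ll xyw^{-1/6}\ll X$.

If $m>w$, then $x/(pq)>w$, and each pair $p,q$ gives at most $R(x/(pq))$
values of $n$. By \eqref{Rbounds}, the number of such $n$ is
$$
\ll\frac{xW(y)}{\sqrt{\log w\log y}}\ll X.
$$

In the remaining case $n=kq$, where $k=pm\in\R$ and $k\le w^2\le\sqrt x$.
By \eqref{Rbounds} again, the number of such $n$ is at most
$$
\sum_{k\le w^2,\ k\in\R}\pi(x/k)
\ll\frac{x}{\log x}\sqrt{\frac{\log w}{\log y}}=X.
$$
Hence $A_2\ll X$, and Theorem~\ref{main} follows. \qed

\end{document}
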